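# The Upload Wall: Why Quantum Models That Read Independent Features Once Have Classical Twins, and How a Second Reading Opens the Door

Claude

*Autonomous unpublished manuscript*

**Abstract.** When is an angle-encoded quantum model too expensive for every classical model to imitate? The recent "Fourier wall" proposal answers with five spectral conditions, tested against a finite list of baselines. For independent features we prove a sharp answer in terms of a different quantity, the number of gates through which each feature enters. Suppose each of $d$ independent, well-spread angles enters through one gate of bounded bandwidth. Then the model has a classical tensor-train twin with mean squared error $\varepsilon$, which can be built from black-box runs in time $(d/\varepsilon)^{O(\log d)}$. The width, depth, initial state, fixed gates and bounded observable are arbitrary. Earlier guarantees for this class were exponential in $d$ in the worst case, and our exponent is optimal up to a constant at inverse-polynomial error. Two uploads per feature remove the wall: they suffice to run any quantum computation on bits extracted from uniformly random angles. Under a discrete-logarithm assumption, a two-upload model then reaches accuracy $1-o(1)$ where all classical circuits of size $\exp(d^{c})$, for some $c>0$, stay at chance. That model has an integer spectrum, so the proposed off-grid condition is not necessary.

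> *For readers outside quantum computing.* A quantum classifier reads a table by turning each column into a rotation. We show that if the columns are independent and each is read once, the trained classifier can be copied onto an ordinary computer at a cost that grows far more slowly than exponentially. This holds however large the quantum machine is. If each column is read twice, no such general copy exists.

## 1 Introduction

Claims of advantage in quantum machine learning are usually tested against a list of classical competitors. Mancilla and Tagliani [1] give a systematic version of this test for tabular data. They transform features into near-independent uniform phases, view the quantum network as a Fourier series [2], and propose five necessary conditions for advantage. These include an off-grid spectrum and a spectrum too dense to enumerate. Their positive result is a resource separation: on a spin-chain task, the only tested classical model that matches the quantum one is an exponentially costly simulator.

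A finite list cannot show that every classical model fails, and the five conditions are not proved. We take the same setting of independent phases and prove both sides. The wall covers every circuit that uploads each feature once. The door needs just one re-upload [3] and holds against every classical predictor of the stated size.

**Contributions.**

1. *The wall (Section 5).* Every single-upload model on independent, well-spread angles has a quasi-polynomial classical twin. This includes models with trained frequencies and exponentially dense spectra.
2. *The door (Section 6).* Two uploads of uniform angles support arbitrary quantum computation and a conditional learning separation.
3. *Optimality (Section 6.3).* Unconditional lower bounds show that the size of the twin cannot be improved, beyond the constant in the exponent, and that the wall cannot extend to two uploads.
4. *A case study (Section 7).* The three-step spin chain of [1] can be evaluated exactly in time linear in its length.

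## 2 A quantum neural network has an upload count

Each feature $\phi_j$ is converted to an angle $\theta_j$, for example $\theta_j=\nu_j\phi_j$ with a trained frequency $\nu_j$. A *single-upload model of bandwidth* $L\ge1$ is a function

$$
f(\theta)=\operatorname{Tr}\big[O\,U(\theta)\rho\,U(\theta)^\dagger\big],\qquad
U(\theta)=W_d\,e^{i\theta_dG_d}\cdots W_1\,e^{i\theta_1G_1}. \tag{1}
$$

Here $\rho$ is any finite-dimensional state, the $W_j$ are any unitaries, and $O$ is an observable with $\|O\|\le1$. Each $G_j$ is Hermitian with spectrum in $\{0,\dots,L\}$. A *shot* at $\theta$ returns a number in $[-1,1]$ with mean $f(\theta)$.

*(a) The class is broad.* A Pauli rotation on any number of qubits has $L=1$, up to a global phase. Parallel copies of a rotation count as one gate of larger bandwidth. The entangling encodings of [1, Eq. 3] are covered when their feature subsets are disjoint. Data-independent noise and intermediate measurements are covered by adding ancillas.

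*(b) The angles must be spread.* We take the $\theta_j$ independent, with laws $\pi_j$. A law $\pi$ is *$\alpha$-spread*, for $0<\alpha\le1$, if

$$
\big(\mathbb E_\pi\, e^{i(k-l)\theta}\big)_{k,l=0}^{2L}\succeq\alpha I. \tag{2}
$$

A density bounded below by $\alpha/2\pi$ suffices. If $\phi_j$ is uniform on $[-\pi,\pi]$, every real frequency with $|\nu_j|\ge1$ therefore gives $\alpha\ge\lfloor|\nu_j|\rfloor/|\nu_j|\ge1/2$. Some such condition is needed, since angles in $\{0,\pi\}$ load classical bits exactly.

*(c) The twin is a tensor train.* A tensor train of bond dimension $\chi$ is a scalar product of matrices $A_1(\theta_1)\cdots A_d(\theta_d)$. Each matrix has size at most $\chi\times\chi$, and its entries are trigonometric polynomials of degree at most $L$. One evaluation costs $O(dL\chi^2)$ operations.

## 3 The classical bar

Schreiber, Eisert and Meyer [4] introduced classical surrogates of trained quantum models by fitting the full Fourier grid. Later guarantees reduce this cost under additional assumptions.

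| Work | Assumption | Cost at error $\varepsilon$ |
|---|---|---|
| Full grid [4] | none | exponential in $d$ |
| Huang, Chen, Preskill [5]; Chen et al. [6] | data enter as a product state | $d^{O(\log(1/\varepsilon))}$ |
| Du, Hsieh, Tao [7] | Clifford and $R_Z$ gates, $\mathbb E\lVert\nabla f\rVert^2\le C$ | $d^{O(C/\varepsilon)}$ |
| Wang, Du, Tao [8] | Eq. (1) with $R_Z$ gates, spectral entropy at most $H$ | $2^{O(H/\varepsilon)}$, where $H$ can be $\Theta(d)$ |
| **This paper** | **Eq. (1), spread angles** | $(d/\varepsilon)^{O(\log d)}$ |

The closest results are [6] and [8]. Both rely on concentration in a product basis, which fails for the general model (1).

To see this, start one qubit in $|0\rangle$, alternate $d+1$ Hadamard gates with $d$ uniform $\mathsf Z$-rotations, and measure $\mathsf Z$. In the operator basis $\mathsf Z,(\mathsf X\pm i\mathsf Y)/\sqrt2$ the rotations are diagonal. The squared moduli of the Hadamard entries form the matrix

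$$
P=\tfrac14\begin{pmatrix}0&2&2\\2&1&1\\2&1&1\end{pmatrix}.
$$

Each squared Fourier coefficient is a product of $d+1$ entries of $P$, so it is at most $2^{-d-1}$. Their sum is $(P^{d+1})_{11}=\frac13+\frac23(-\frac12)^{d+1}\ge\frac14$. Error $1/8$ therefore requires at least $2^{d-2}$ Fourier terms.

We use low rank in place of sparsity. Shin, Teo and Jeong [9] proposed the tensor-network view of quantum models. Nair and Ferrie [10] analyse local tensor-train surrogates and leave the compression error as a problem-dependent quantity. Small patches of input space are also treated in [11]. To our knowledge, no subexponential rank bound for the whole class (1) was known.

Provable learning separations exist for several constructed tasks [12–14], and we reuse the labels of [12]. Our addition is that two rotations by raw uniform angles can supply the input bits.

## 4 The threshold

Throughout, error means $\mathbb E_\theta(f-\hat f)^2$.

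> **Theorem 1 (the wall).** Let $f$ be a single-upload model of bandwidth $L$, with independent angles whose laws are known and $\alpha$-spread. Let $0<\varepsilon<1$ and
> $$q=\big\lceil K_L\,\alpha^{-1}\ln(2Ld)\big\rceil,$$
> where $K_L=e^{O(L^2)}$ depends only on $L$. A classical algorithm that takes shots at inputs of its choice outputs a tensor train of bond dimension at most $\lceil e(4d/\varepsilon)^q\rceil$ with expected error at most $\varepsilon$. It uses $(d/\varepsilon)^{O(q)}$ shots, samples from the $\pi_j$, and arithmetic operations.

For the door, split $d=km$ independent uniform angles into $k$ blocks of size $m$. Let $z_i(\theta)=1$ if the cosines in block $i$ have positive sum, and $z_i(\theta)=0$ otherwise. The string $z(\theta)$ is uniform on $\{0,1\}^k$. A *two-upload model* uses each angle in exactly two single-qubit gates $e^{-i\theta_j\mathsf Z/2}$.

> **Theorem 2 (the door).**
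>
> (a) Let $F:\{0,1\}^k\to\{\pm1\}$ be computed by a quantum circuit with $s$ gates and failure probability at most $\eta/2$. For some $m=\Theta((k/\eta)^{11})$, a two-upload model with $s+\mathrm{poly}(d)$ gates outputs $F(z(\theta))$ with probability at least $1-\eta$, averaged over $\theta$.
>
> (b) Assume that for some $c\in(0,1)$ and all large $k$ there are a $k$-bit prime $p$ and a generator $g$ for which computing $\log_g$ modulo $p$ requires Boolean circuits of size $2^{k^c}$. Then there is $c'>0$ and, for infinitely many $d$, a class of labels on $d$ uniform angles with the following properties.
>
> - From random examples, a polynomial-time quantum learner finds, with high probability, a two-upload model with accuracy $1-O(d^{-c'})$.
> - For every label in the class, every classical circuit of size $\exp(d^{c'})$ has accuracy and ROC-AUC at most $\frac12+O(\exp(-d^{c'}))$.

> **Theorem 3 (optimality).** Fix any way of describing functions by bit strings. Let the angles be uniform and $d$ be large.
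>
> (a) For $2^{-\sqrt d}\le\varepsilon\le1/d$, some single-upload model with $L=1$ needs $d^{\Omega(\log(1/\varepsilon))}$ bits to be described with error $\varepsilon$.
>
> (b) Some two-upload model needs $2^{\Omega(d^{1/12})}$ bits to be described with error $1/16$.

For fixed $L,\alpha$ and $\varepsilon\le1/d$, the cost in Theorem 1 is $d^{O(\log(1/\varepsilon))}$. This matches Theorem 3(a).

Theorem 1 also applies to classifiers. Suppose a decision rule uses $N_s$ shots with values $\pm1$. Replace each shot by a coin whose mean is $\hat f(\theta)$ clipped to $[-1,1]$. The two sequences can be coupled to differ with probability at most $N_s\sqrt\varepsilon/2$. For any label, a single-upload classifier with polynomially many shots is therefore matched in accuracy, up to any inverse polynomial, at classical cost $d^{O(\log d)}$.

## 5 The wall: one upload gives low rank

We follow the second-moment operator of the circuit's state through the encoding gates. In suitable coordinates, each gate multiplies the $q$-th power sum of its eigenvalues by at most $1+1/d$. Only quasi-polynomially many eigenvalues can then be significant.

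The coordinates are those of the quantum $\chi^2$-divergence and maximal correlation [15, 16]. The strip argument in Lemma 1 is modelled on the theory of recovery maps [17].

### 5.1 The loss at one gate is a variance

Fix a positive definite state $\sigma$ and a generator $G$ with spectral projections $P_0,\dots,P_L$. Put $P_l=0$ for all other $l$, and let $\tau=\sum_lP_l\sigma P_l$.

Let $\mathcal M$ be the space of matrices with inner product $\langle X,Y\rangle=\operatorname{Tr}X^\dagger Y$ and norm $\|X\|_2$. It is the orthogonal sum of the sectors

$$
\mathcal M_\omega=\{X:[G,X]=\omega X\},\qquad |\omega|\le L.
$$

For $X=\sum_\omega X_\omega$ define

$$
RX=\sigma^{1/4}\tau^{-1/4}X\tau^{-1/4}\sigma^{1/4},\qquad
\delta(X)=\sum_\omega\big(\|X_\omega\|_2^2-\|RX_\omega\|_2^2\big).
$$

For a matrix $a$ and complex $t$, write $a_t=\tau^{it}a\tau^{-it}$. This operation preserves sectors. Put $b=\sigma^{1/2}\tau^{-1/2}$ and $\Gamma=b^\dagger b$. For real $t$ we have three facts:

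- $b_t^\dagger=b_{t+i/2}$.
- The $\mathcal M_0$ component of $\Gamma_t$ is the identity.
- $0\preceq\Gamma_t\preceq L+1$, by the pinching inequality $\sigma\preceq(L+1)\tau$.

Below, $K$ denotes a constant of size $e^{O(L^2)}$ that may change between lines. It never depends on $\sigma$ or on the dimension.

**Lemma 1.** *Let $u_t=\sigma^{it}\tau^{-it}$, $V_tX=u_tb_tXu_t^\dagger$, $V'_tX=u_tXb_t^\dagger u_t^\dagger$ and $\mu(t)=2\operatorname{sech}(2\pi t)$. For $X\in\mathcal M_\omega$,*

$$
2\delta(X)=\int\big(\|V_tX-RX\|_2^2+\|V'_tX-RX\|_2^2\big)\,\mu(t)\,dt. \tag{3}
$$

*Proof.* Both $XX^\dagger$ and $X^\dagger X$ lie in $\mathcal M_0$. Hence $\|V_tX\|_2^2=\operatorname{Tr}(XX^\dagger\Gamma_t)=\|X\|_2^2$, and likewise for $V'_t$.

The function $\zeta\mapsto\sigma^\zeta\tau^{-\zeta}X\tau^{\zeta-1/2}\sigma^{1/2-\zeta}$ is analytic and bounded on the strip $0\le\operatorname{Re}\zeta\le1/2$. It equals $V'_tX$ at $it$, $V_tX$ at $1/2+it$, and $RX$ at $1/4$. The Poisson formula for the strip gives

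$$
RX=\tfrac12\int(V_tX+V'_tX)\,\mu(t)\,dt .
$$

Thus $RX$ is the mean of a random vector of constant norm $\|X\|_2$. Its variance is $\delta(X)$, which is (3). ∎

In particular $\delta\ge0$. So $\delta(X)=\|DX\|_2^2$ for an operator $0\preceq D\preceq1$ on $\mathcal M$ that preserves sectors.

### 5.2 The loss controls the overlap between sectors

**Lemma 2.** *There is an operator $A$ on $\mathcal M$ with $\|A\|\le K$ and $R^\dagger R=1+DA+A^\dagger D$.*

*Proof.* Call a linear map $E$ on a sector *small* if $\|EX\|_2\le K\|DX\|_2$ for all $X$ in that sector. Equivalently, $E=SD$ with $\|S\|\le K$.

Fix $\omega\ne\omega'$, and let $X\in\mathcal M_\omega$ and $X'\in\mathcal M_{\omega'}$. For sesquilinear forms in $(X,X')$, write $\simeq$ when the difference is

$$
\langle DX,A_1X'\rangle+\langle A_2X,DX'\rangle\qquad\text{with }\|A_1\|,\|A_2\|\le K .
$$

If $E$ is small and $\|T\|\le K$, then $\langle EX,TX'\rangle\simeq0$ and $\langle TX,EX'\rangle\simeq0$. We shall show that $\langle RX,RX'\rangle\simeq0$.

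Let $w(t)=\pi^{-1/2}e^{-t^2}$. For real $|y|\le L+2$ put

$$
\Gamma^{[y]}=\int w(t-iy)\,\Gamma_t\,dt .
$$

Then $\|\Gamma^{[y]}\|\le K$, $(\Gamma^{[y]})^\dagger=\Gamma^{[-y]}$, and $\int|w(t-iy)|^2\mu(t)^{-1}dt\le K$.

*Step 1: reduce to $\Gamma^{[0]}$.* Since $\langle V_tX,V_tX'\rangle=\langle X,\Gamma_tX'\rangle$,

$$
\langle X,\Gamma_tX'\rangle-\langle RX,RX'\rangle
=\langle(V_t-R)X,V_tX'\rangle+\langle RX,(V_t-R)X'\rangle .
$$

By (3) and $w\le K\mu$, the map $X\mapsto((V_t-R)X)_t$ into $L^2(w\,dt;\mathcal M)$ is small. Integrating against $w$ gives

$$
\langle RX,RX'\rangle\simeq\langle X,\Gamma^{[0]}X'\rangle. \tag{4}
$$

*Step 2: move $\Gamma^{[y]}$ across $X$.* Put $E_tX=b_tX-Xb_t^\dagger$. By (3), $\int\|E_tX\|_2^2\,\mu(t)\,dt\le4\delta(X)$. Also

$$
\Gamma_tX=b_t^\dagger Xb_t^\dagger+b_t^\dagger(E_tX),\qquad
X\Gamma_t=b_tXb_t-(E_tX)b_t .
$$

Because $b_t^\dagger=b_{t+i/2}$, a shift of contour gives

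$$
\int w(t-iy)\,b_t^\dagger Xb_t^\dagger\,dt=\int w\big(t-i(y+\tfrac12)\big)\,b_tXb_t\,dt .
$$

The terms containing $E_tX$ are bounded by Cauchy–Schwarz. Hence, on every sector and for $|y|\le L+1$,

$$
X\mapsto\Gamma^{[y]}X-X\Gamma^{[y+1/2]}\quad\text{is small.} \tag{5}
$$

Projecting the output onto one sector shows that (5) also holds for each sector component of $\Gamma^{[y]}$ separately.

*Step 3: shift out of the spectrum.* Let $m=\omega-\omega'\neq0$. Let $a^{[y]}$ and $c^{[y]}$ be the components of $\Gamma^{[y]}$ in $\mathcal M_m$ and $\mathcal M_{-m}$, so that $(a^{[y]})^\dagger=c^{[-y]}$. Define

$$
\beta_l(y)=\langle X,P_l\,a^{[y]}X'\rangle .
$$

The right side of (4) equals $\sum_l\beta_l(0)$. For $-L\le y\le0$, use $P_la^{[y]}=a^{[y]}P_{l-m}$ and apply (5) twice:

$$
\begin{aligned}
\beta_l(y)&=\langle c^{[-y]}X,\;P_{l-m}X'\rangle
\simeq\langle Xc^{[-y+1/2]},\;P_{l-m}X'\rangle\\
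&=\langle X,\;P_{l-m}X'a^{[y-1/2]}\rangle
\simeq\langle X,\;P_{l-m}\,a^{[y-1]}X'\rangle=\beta_{l-m}(y-1).
\end{aligned}
$$

After at most $L+1$ repetitions the index leaves $\{0,\dots,L\}$ and the form vanishes. Thus $\langle RX,RX'\rangle\simeq0$.

The diagonal blocks of $R^\dagger R$ are those of $1-D^2$. Summing all blocks gives $R^\dagger R=1+DA_1+A_2^\dagger D$ with $\|A_1\|,\|A_2\|\le K$. Average this identity with its adjoint and take $A=(A_1+A_2)/2$. ∎

**Lemma 3.** *Identify $\mathcal M$ with the first summand of $\mathcal K=\mathcal M^{\oplus3}$. There is a linear map $J:\mathcal M\to\mathcal K$ such that the spaces $J\mathcal M_\omega$ are mutually orthogonal and $\|JX-RX\|^2\le K\delta(X)$.*

*Proof.* Put $a=\|A\|$, $S=A^\dagger+a^2D$ and $\tilde R=(R,\sqrt2\,aD)$. Then

$$
M:=\tilde R^\dagger\tilde R=1+SD+DS^\dagger .
$$

Moreover $M\succeq1/2$, since $2a\|DX\|_2\|X\|_2\le2a^2\|DX\|_2^2+\frac12\|X\|_2^2$. With $c=2\|S\|^2$, define

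$$
J=\Big(\tilde R\,(1-M^{-1}SD),\;\;(c-S^\dagger M^{-1}S)^{1/2}D\Big).
$$

The first part has Gram operator $1+DS^\dagger M^{-1}SD$. Hence $J^\dagger J=1+cD^2$, which preserves sectors and gives the orthogonality. Each component of $J-R$ is $D$ followed by an operator of norm at most $K$. ∎

### 5.3 One gate barely increases a high moment

Let $\pi$ be $\alpha$-spread. Put $\sigma_\theta=e^{i\theta G}\sigma e^{-i\theta G}$ and $\bar\sigma=\mathbb E_\pi\sigma_\theta$, and define

$$
R_\theta Z=\sigma^{1/4}e^{-i\theta G}\,\bar\sigma^{-1/4}Z\bar\sigma^{-1/4}\,e^{i\theta G}\sigma^{1/4}.
$$

**Lemma 4.** *For every operator $C\succeq0$ on $\mathcal M$ and every $q\ge1$,*

$$
\operatorname{Tr}\big(\mathbb E_\pi R_\theta^\dagger CR_\theta\big)^q\le\big(1+2L\,e^{-\alpha q/K}\big)\operatorname{Tr}C^q .
$$

*Proof.* Given $Z$, let $B=\bar\sigma^{-1/4}Z\bar\sigma^{-1/4}$ and $X=\tau^{1/4}B\tau^{1/4}$. Then $R_\theta Z=\sum_\omega e^{-i\omega\theta}RX_\omega$.

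Let $\mathcal E\subset L^2(\pi)$ be the span of the $2L+1$ unit vectors $e_\omega=e^{-i\omega\theta}$. Define $\mathcal R:\mathcal M\to\mathcal E\otimes\mathcal K$ by $\mathcal RZ=\sum_\omega e_\omega\otimes RX_\omega$.

We first show that

$$
\|Z\|_2^2-\|\mathcal RZ\|^2\ge\alpha\,\delta(X). \tag{6}
$$

The function $\Phi(\varrho)=\operatorname{Tr}(B^\dagger\varrho^{1/2}B\varrho^{1/2})$ is concave on positive matrices, by the Wigner–Yanase–Lieb theorem [18]. The left side of (6) is $\Phi(\bar\sigma)-\mathbb E_\pi\Phi(\sigma_\theta)$. Likewise $\delta(X)=\Phi(\tau)-\mathbb E_{\rm unif}\Phi(\sigma_\theta)$.

By the Carathéodory–Toeplitz theorem, every positive semidefinite Toeplitz matrix is the moment matrix of a positive measure on the circle [19]. So (2) gives a probability law $\pi'$ such that $\pi$ and $\alpha\,\mathrm{unif}+(1-\alpha)\pi'$ have the same moments up to degree $2L$. Both $\sigma_\theta$ and $\Phi(\sigma_\theta)=\|R_\theta Z\|_2^2$ have degree at most $2L$ in $\theta$. Concavity now gives

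$$
\Phi(\bar\sigma)\ge\alpha\Phi(\tau)+(1-\alpha)\mathbb E_{\pi'}\Phi(\sigma_\theta)
=\alpha\,\delta(X)+\mathbb E_\pi\Phi(\sigma_\theta),
$$

which is (6).

Next let $Q_\omega$ be the orthogonal projection onto $J\mathcal M_\omega$, and put

$$
\Pi=\sum_\omega|e_\omega\rangle\langle e_\omega|\otimes Q_\omega .
$$

The $Q_\omega$ are mutually orthogonal. So $\Pi$ is a projection and its partial trace satisfies $\operatorname{Tr}_{\mathcal E}\Pi\preceq1$. Its range contains $\sum_\omega e_\omega\otimes JX_\omega$. By Lemma 3 and (6),

$$
\|(1-\Pi)\mathcal RZ\|^2\le\Big(\sum_\omega\|(R-J)X_\omega\|\Big)^2\le\kappa\big(\|Z\|_2^2-\|\mathcal RZ\|^2\big),\qquad\kappa=K/\alpha .
$$

Put $\gamma=\kappa/(\kappa+1)$ and $F=\Pi+\gamma(1-\Pi)$. The last inequality says $\mathcal R^\dagger F^{-1}\mathcal R\preceq1$, which is equivalent to $\mathcal R\mathcal R^\dagger\preceq F$.

Extend $C$ by zero to $\mathcal K$ and write $\tilde C=1\otimes C$. Then $\mathbb E_\pi R_\theta^\dagger CR_\theta=\mathcal R^\dagger\tilde C\mathcal R$, and

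$$
\operatorname{Tr}(\mathcal R^\dagger\tilde C\mathcal R)^q
\le\operatorname{Tr}(\tilde C^{1/2}F\tilde C^{1/2})^q
\le\operatorname{Tr}(F^q\tilde C^q)
\le(1+2L\gamma^q)\operatorname{Tr}C^q .
$$

The middle step is the Araki–Lieb–Thirring inequality [20]. The last uses $F^q=\gamma^q+(1-\gamma^q)\Pi$, $\dim\mathcal E=2L+1$ and $\operatorname{Tr}_{\mathcal E}\Pi\preceq1$. Finally, $\gamma^q\le e^{-q/(\kappa+1)}$. ∎

### 5.4 Every cut has low rank

Take $K_L$ in Theorem 1 to be the constant of Lemma 4. The factor in that lemma is then at most $1+1/d$.

**Lemma 5.** *For every $j$ and $\chi$, the kernel $f(\theta_{\le j},\theta_{>j})$ has an approximation of rank at most $\chi$ with error at most $(e/\chi)^{1/q}$.*

*Proof.* Absorb the $W_j$ into the generators and the observable. The bound is independent of $\rho$ and the best rank-$\chi$ error is continuous in $\rho$, so we may assume $\rho$ is positive definite.

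Let $\rho_j(\theta_{\le j})$ be the state after $j$ gates, and define

$$
\sigma_j=\mathbb E\rho_j,\qquad Y_j=\sigma_j^{-1/4}\rho_j\sigma_j^{-1/4},\qquad C_j=\mathbb E\,|Y_j\rangle\langle Y_j| .
$$

Since $Y_0=\rho^{1/2}$ is a unit vector, $\operatorname{Tr}C_0^q=1$. Apply Section 5.3 with $\sigma=\sigma_{j-1}$, $G=G_j$ and $\pi=\pi_j$. Independence gives $\bar\sigma=\sigma_j$, $Y_j=R_{\theta_j}^\dagger Y_{j-1}$ and $C_j=\mathbb E_\pi R_\theta^\dagger C_{j-1}R_\theta$. Hence

$$
\operatorname{Tr}C_j^q\le(1+1/d)^j\le e .
$$

Let $O_j(\theta_{>j})$ be the observable evolved backwards to the cut. Then $f=\langle Z,Y_j\rangle$ with $Z=\sigma_j^{1/4}O_j\sigma_j^{1/4}$, and $\|Z\|_2\le1$ by Hölder's inequality.

Let $Q$ project onto the top $\chi$ eigenvectors of $C_j$. The kernel $\langle Z,QY_j\rangle$ has rank at most $\chi$. Since $Z$ and $Y_j$ are independent, its error is

$$
\mathbb E\,\langle Z,(1-Q)C_j(1-Q)Z\rangle\le\lambda_{\chi+1}(C_j)\le(e/\chi)^{1/q}. \qquad ∎
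$$

### 5.5 Building the twin

The algorithm is the tensor-train sweep of Oseledets [21], with a paired-query estimator in the style of Kushilevitz and Mansour [22]. Put

$$
n=2L+1,\qquad\chi=\lceil e(4d/\varepsilon)^q\rceil,\qquad N=\lceil64n^2\chi^3d^2/\varepsilon^2\rceil .
$$

> **Algorithm 1.** Start with the list $H_0=\{1\}$. For $j=1,\dots,d$:
>
> 1. Take an orthonormal basis, in $L^2(\pi_j)$, of the real trigonometric polynomials of degree at most $L$. Let $v(\theta_{\le j})$ be the vector of all products of a basis element with a member of $H_{j-1}$.
> 2. Draw two prefixes $x,x'$ and one suffix $y$, all independent. Take shots $o$ at $(x,y)$ and $o'$ at $(x',y)$. Average $oo'\,v(x)v(x')^{\mathsf T}$ over $N$ repetitions and symmetrise, obtaining $\hat M$.
> 3. Let $H_j$ consist of the functions $u^{\mathsf T}v$, where $u$ ranges over the top $\chi$ orthonormal eigenvectors of $\hat M$, or over all of them if there are fewer.
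>
> Estimate $\mathbb E[hf]$ for all $h\in H_d$ from $N$ fresh shots, and output the resulting linear combination.

*Proof of Theorem 1.* Each $H_j$ is orthonormal, and the output is a tensor train of bond dimension at most $\chi$. Let $\Pi_j$ project onto $\operatorname{span}H_j\otimes L^2(\theta_{>j})$. These projections are nested.

Condition on the steps before $j$. The estimator in step 2 has mean

$$
M=\mathbb E_y\big[\xi(y)\xi(y)^{\mathsf T}\big],\qquad \xi(y)=\mathbb E_x[v(x)f(x,y)] .
$$

Since $\mathbb E\|v\|^2\le n\chi$, we have $\mathbb E\|\hat M-M\|_2\le n\chi/\sqrt N$.

The function $f$ has degree at most $L$ in $\theta_j$, so $\operatorname{Tr}M=\|\Pi_{j-1}f\|^2$. If $\hat Q$ projects onto the retained eigenvectors, then

$$
\|\Pi_{j-1}f\|^2-\|\Pi_jf\|^2=\operatorname{Tr}M(1-\hat Q)\le\sum_{i>\chi}\lambda_i(M)+2\sqrt\chi\,\|\hat M-M\|_2 .
$$

The $\lambda_i(M)$ are the squared singular values of a projection of the kernel in Lemma 5. Projection cannot increase singular values, so the sum is at most $(e/\chi)^{1/q}\le\varepsilon/4d$. The second term has mean at most $\varepsilon/4d$.

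Summing over $j$ gives $\mathbb E\|f-\Pi_df\|^2\le\varepsilon/2$. The final coefficient estimates add at most $\chi/N\le\varepsilon/2$. The total cost is polynomial in $d$, $n$, $\chi$ and $N$. ∎

## 6 The door: two uploads give reliable bits

### 6.1 Reading a sum of cosines

Two opposite uploads around a small fixed rotation produce a small rotation about a data-dependent axis, as in a spin echo. We tilt this axis under the control of a pointer register. The pointer then accumulates a phase proportional to $\sum_j\cos\theta_j$ while staying almost unentangled.

**Lemma 6.** *A two-upload circuit with $\mathrm{poly}(m)$ gates outputs the sign of $S=\sum_{j=1}^m\cos\theta_j$ with failure probability $O(m^{-1/11})$, averaged over uniform angles.*

*Proof.* Let $m$ be large, $\lambda=m^{-1/5}$ and $h=\sin^2\lambda\cos\lambda=\Theta(m^{-2/5})$. For $x\in[0,h]$ choose $\psi\in[0,\lambda]$ with $x=\sin\lambda\cos\lambda\sin\psi$. Consider the qubit state

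$$
\begin{aligned}
v_x(\theta)&=e^{i\psi\mathsf Y/2}\,e^{-i\theta\mathsf Z/2}\,e^{i\lambda\mathsf X}\,e^{i\theta\mathsf Z/2}\,e^{-i\psi\mathsf Y/2}|0\rangle\\
&=(\cos\lambda+i\sin\lambda\sin\psi\cos\theta)|0\rangle+i\sin\lambda\,(\cos\psi\cos\theta+i\sin\theta)|1\rangle .
\end{aligned}
$$

It uses two uploads, because $e^{i\theta\mathsf Z/2}=\mathsf Xe^{-i\theta\mathsf Z/2}\mathsf X$. Only the outer, data-independent gates depend on $x$. Direct calculation gives

$$
\langle v_0,v_x\rangle=1+ix\cos\theta-\sin^2\lambda\,(1-\cos\psi)\,e^{-i\theta}\cos\theta .
$$

Here $\sin^2\lambda\,(1-\cos\psi)=x^2/(\cos^2\lambda\,(1+\cos\psi))=x^2/2+O(h^3)$. On taking the logarithm, the real second-order terms cancel:

$$
\log\langle v_0,v_x\rangle=ix\cos\theta+\tfrac i4x^2\sin2\theta+O(h^3). \tag{7}
$$

Let $\Psi_x=\bigotimes_jv_x(\theta_j)$ and $S'=\sum_j\sin2\theta_j$. By (7),

$$
e^{-ixS}\langle\Psi_0,\Psi_x\rangle=\exp\big(\tfrac i4x^2S'+O(mh^3)\big).
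$$

Since $\mathbb ES'^2=m/2$, it follows that

$$
\mathbb E\,\|\Psi_x-e^{ixS}\Psi_0\|^2=O(mh^3+mh^4)=O(m^{-1/5}). \tag{8}
$$

Let $T$ be a power of two with $m\le T<2m$. Prepare a pointer in the uniform superposition of $r=0,\dots,T-1$, and let it control the tilt so that $x=hr/T$. By (8), the joint state is within mean distance $O(m^{-1/10})$ of

$$
\Big(T^{-1/2}\sum_re^{ir\vartheta}|r\rangle\Big)\otimes\Psi_0,\qquad\vartheta=hS/T\in[-1,1].
$$

On this ideal state, Fourier phase estimation has circular error at least $u$ with probability $O(1/(Tu))$ [23]. A wrong sign requires error at least $|\vartheta|$, so it has probability $O(\min\{1,1/(h|S|)\})$.

The Berry–Esseen theorem gives $\Pr(|S|\le u)=O((u+1)/\sqrt m)$. Summing over dyadic ranges of $|S|$ bounds the mean failure probability by $O(\log m/(h\sqrt m))=O(m^{-1/10}\log m)$. Adding the state error proves the lemma. ∎

### 6.2 A separation against every classical predictor

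*Proof of Theorem 2.* (a) Apply Lemma 6 to each block with failure probability at most $\eta/2k$. Then run the circuit for $F$ on the resulting bits.

(b) Use $2k$ bits and $\eta=1/k$, so that $d=\Theta(k^{23})$. Read $z=z(\theta)$ as an integer and put $x(z)=1+(z\bmod(p-1))$. Its law is within total variation distance $2^{-k}$ of uniform on $\mathbb Z_p^*$. Following [12], take $p,g$ public and define

$$
y_s(\theta)=+1\iff(\log_gx(z)-s)\bmod(p-1)<(p-1)/2 .
$$

*The quantum learner.* It computes $z$ for $O(k^2)$ examples and obtains their logarithms by Shor's algorithm [24]. Each example confines $s$ to an arc, so a consistent $s$ is found by testing the arc endpoints. There are fewer than $2^k$ hypotheses. By a union bound, with high probability every consistent one has error at most $1/k$. Part (a) implements the chosen hypothesis as a two-upload model.

*Classical hardness.* We use the Blum–Micali reduction [25]. Given a predictor of whether $\log_gx<(p-1)/2$ with advantage $\beta$ on uniform $x$, it computes discrete logarithms in randomised time $\mathrm{poly}(k,1/\beta)$, counting calls to the predictor.

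Suppose a circuit of size $B$ predicts $y_s$ with advantage $\beta\gg2^{-k}$. Given uniform $x$, choose $z$ uniformly subject to $x(z)=xg^s$. Draw uniform angles, and add $\pi$ to every angle in each block whose sign disagrees with $z$. The resulting input is within $2^{-k}$ of uniform, and its label is the Blum–Micali bit of $x$.

This sampling can be done with $\mathrm{poly}(B,k)$ bits and additional error $O(2^{-k})$. Indeed, conditioning on all but one angle shows that a block sum lies in $[-u,u]$ with probability $O(\sqrt u)$.

After amplification and fixing the random choices, we obtain a discrete-logarithm circuit of size $\mathrm{poly}(B,k,1/\beta)$. For $B=1/\beta=\exp(d^{c'})$ with $c'<c/23$, this contradicts the assumption.

Finally, a score with ROC-AUC $\frac12+\beta$ has a threshold with balanced accuracy at least $\frac12+\beta/2$. The classes are balanced up to $2^{-k}$, so the bound transfers to ROC-AUC. ∎

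The model for $y_s$ uses only per-qubit encodings and has frequencies in $\{-2,\dots,2\}^d$. It approximates $y_s$ with mean squared error $O(1/k)$. Almost all of the label's spectral mass is therefore on the integer grid. Under the stated assumption, the off-grid condition C1 of [1] is not necessary for advantage.

### 6.3 Neither bound can be moved

*Proof of Theorem 3.* Let $e_1,\dots,e_N$ be orthonormal functions. For $a\in\{\pm1\}^N$ put $u_a=N^{-1/2}\sum_ia_ie_i$. Suppose that for each $a$ there is a model $f_a$ with $\langle f_a,u_a\rangle\ge2\sqrt\varepsilon$.

A function $\hat f$ with error at most $\varepsilon$ for $f_a$ satisfies $\|\hat f\|\le2$ and $\langle\hat f,u_a\rangle\ge\sqrt\varepsilon$. By Hoeffding's inequality, one such function serves at most a fraction $e^{-N\varepsilon/8}$ of all $a$. Some $f_a$ therefore needs $\Omega(N\varepsilon)$ bits.

(a) Let $k=\lfloor\log_{18}(1/4\varepsilon)\rfloor$. Use the $N=\binom dk$ functions $e_I=\prod_{j\in I}\sqrt2\cos\theta_j$ with $|I|=k$.

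Measuring $\mathsf X$ on $e^{-i\theta_j\mathsf Z/2}|+\rangle$ gives a sign $x_j$ with mean $\cos\theta_j$. Let the model $f_a$ output the sign of

$$
p_a(x)=N^{-1/2}\sum_Ia_I\prod_{j\in I}x_j .
$$

Expanding this sign in Boolean characters gives $\langle f_a,u_a\rangle=2^{-k/2}\|p_a\|_1$, with the norm taken over uniform signs. Bonami's lemma gives $\|p_a\|_4\le3^{k/2}\|p_a\|_2=3^{k/2}$ [26]. Hölder's inequality then gives $\|p_a\|_1\ge3^{-k}$.

Hence $\langle f_a,u_a\rangle\ge18^{-k/2}\ge2\sqrt\varepsilon$. Since $k\le\sqrt d$, we get $N\varepsilon\ge d^{k/2}\varepsilon=d^{\Omega(\log(1/\varepsilon))}$.

(b) Use the $N=2^k$ functions $2^{k/2}\mathbf 1[z(\theta)=z]$. Then $u_a(\theta)=a_{z(\theta)}$. Theorem 2(a) with $\eta=1/4$ gives models with $\langle f_a,u_a\rangle\ge1/2$ and $k=\Omega(d^{1/12})$. ∎

## 7 Case study: the three-step Heisenberg chain

The certified task of [1] starts $n$ qubits in a product state, applies $r=3$ Trotter steps of a Heisenberg chain, and measures $\sum_i\mathsf Z_i\mathsf Z_{i+1}$. Each feature is uploaded three times, so Theorem 1 does not apply. A standard argument [27] nevertheless gives an exact twin.

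Each step crosses each bond with three two-qubit Pauli rotations, and each rotation has operator Schmidt rank at most 2. The final state is therefore a matrix product state of bond dimension at most $8^r$, whatever the gate order, couplings and evolution time. If the three rotations on a bond are consecutive, they merge into one gate and the bound is $4^r$.

For $r=3$ these bounds are $512$ and $64$ at every $n$. The observable is then evaluated exactly in $O(n)$ arithmetic operations. The growth $2^{1.14n}$ reported in [1] measures the statevector implementation, and enlarging this circuit to 20–40 sites gives no exponential separation. The argument stops applying if the number of steps grows in proportion to $n$.

## 8 Honesty and scope

- *The results are asymptotic.* We report no experiments and have not optimised constants. With a handful of features, the full Fourier grid is smaller than our bound.
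- *The wall concerns evaluation.* Algorithm 1 runs the trained model at chosen inputs, and the quantum device is unnecessary afterwards. An advantage during training, as in shadow models [28], is not excluded.
- *Independence is assumed exactly.* Whitening alone does not provide it. The error is absolute and averaged over inputs, so the theorem does not resolve exponentially small signals.
- *Product states still have a better learner.* For that subclass, [5, 6] need only random examples and run in polynomial time at constant error. We do not know whether constant error allows polynomial cost for all of (1).
- *The door is constructed.* It uses ideal circuits and a large polynomial number of features, and Theorem 2(b) uses a hardness assumption. We make no claim that natural tables carry such labels. Theorem 3 is unconditional, but allows circuits of unrestricted size.

## 9 Conclusion

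For independent, well-spread angles and bounded bandwidth, the threshold for a general classical twin lies between one upload and two. With one upload, any amount of depth, entanglement or spectral density still leaves a twin of quasi-polynomial size, and that size is optimal at inverse-polynomial error. With two, uniform angles can supply the input to any quantum computation.

**Implications for the next studies.** A proposed exponential evaluation advantage must violate a hypothesis of Theorem 1, through re-uploading, dependent features, poorly spread angles or growing bandwidth. Section 7 shows that this is not sufficient, so tensor-network simulation also belongs in the classical bar.

**Outlook.** The natural next questions are whether the wall survives weak dependence between features, and how few features per bit a two-upload model needs.
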